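\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\sh}{sh}

\title[Dichotomy theorems and transfinite recursion]{Borel equivalence relations, dichotomy theorems\\ and arithmetical transfinite recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

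\begin{abstract}
The Glimm-Effros dichotomy (proved by Harrington, Kechris and Louveau) says that a Borel equivalence relation is smooth unless it embeds~$E_0$. The original proof involves a hyperjump, and the strength of the result in reverse mathematics does not seem to have been determined. We prove it by arithmetical transfinite recursion. The same bound is obtained for the $\mathbb G_0$-dichotomy of Kechris, Solecki and Todorcevic, the $E_1$-dichotomy of Kechris and Louveau and the $E_3$-dichotomy of Hjorth and Kechris. For $E_0$ and $\mathbb G_0$ we show that the bound is optimal: even the Baire measurable versions of these dichotomies are equivalent to~$\mathsf{ATR}_0$.
\end{abstract}

\maketitle

\section{Introduction}

The Glimm-Effros dichotomy is the statement that a Borel equivalence relation either admits real numbers as complete Borel invariants or contains a copy of eventual equality on Cantor space. It was proved by Harrington, Kechris and Louveau~\cite{HKL}. Together with later dichotomies of Kechris and Louveau~\cite{KL}, of Kechris, Solecki and Todorcevic~\cite{KST} and of Hjorth and Kechris~\cite{HK}, it is a cornerstone of the theory of Borel equivalence relations and Borel graphs. The original proofs use the Gandy-Harrington topology. They take for granted that we can form the collection of non-empty $\Sigma^1_1$-sets, which amounts to an application of $\Pi^1_1$-comprehension. Accordingly, an analysis of the Glimm-Effros dichotomy by Fokina, Friedman and T\"ornquist~\cite{FFT} yields reductions that are hyperarithmetical in Kleene's~$\mathcal O$. There are also proofs without effective methods (see Miller~\cite{miller} and de~Rancourt and Miller~\cite{RM}). These iterate Lusin's separation theorem along the countable ordinals until a derivative stabilizes.

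For the older dichotomy of Silver~\cite{silver}, the situation in reverse mathematics has been clarified by Simpson (see Section~VI.3 of~\cite{simpson}). If one demands a sequence of representatives in the case of countably many classes, Silver's theorem is equivalent to $\Pi^1_1$-comprehension. If one only demands a suitable sequence of Borel sets, it is provable in the weaker theory~$\ATR$ of arithmetical transfinite recursion. In an exchange with Simpson, Kanovei~\cite{kanovei-fom} has raised the general question how far such a theory reaches into descriptive set theory, though with test cases of a different kind. We are not aware of an answer for any of the four dichotomies from the previous paragraph. As these are $\Pi^1_3$-statements, their logical form does not rule out an equivalence with $\Pi^1_1$-comprehension. In order to state them, we recall some standard notions.

\begin{definition}\label{def:relations}
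We write $N_s$ for the set of $x\in2^\N$ that extend the word $s\in2^{<\N}$. A set of words is dense if every word has an extension in it. Fix a dense sequence of words $s_n\in2^n$. The graph $\mathbb G_0$ on $2^\N$ has the edges $\{s_n0c,s_n1c\}$ for $n\in\N$ and $c\in2^\N$. The $k$-th column of $x\in2^\N$ is given by $(x)_k(m)=x(\langle k,m\rangle)$, for Cantor's pairing function. We put
\begin{align*}
x\,E_0\,y\quad&\Leftrightarrow\quad x(n)=y(n)\text{ for all but finitely many }n,\\
x\,E_1\,y\quad&\Leftrightarrow\quad (x)_k=(y)_k\text{ for all but finitely many }k,\\
x\,E_3\,y\quad&\Leftrightarrow\quad (x)_k\,E_0\,(y)_k\text{ for all }k.
\end{align*}
For equivalence relations $E$ and $F$ on $2^\N$, a reduction is a function $f:2^\N\to2^\N$ with $xEy\Leftrightarrow f(x)Ff(y)$. We write $E\leq_BF$ if there is a Borel reduction and $E\sqsubseteq_cF$ if there is a continuous and injective one. If $E$ is Borel reducible to equality, it is called smooth. A set $B$ is independent for a relation $G$ if there are no $x,y\in B$ with~$xGy$.
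\end{definition}

In our main result, Borel and analytic sets are coded as in Chapter~V of~\cite{simpson}.

\begin{theorem}\label{thm:main}
The following are provable in $\ATR$, where $G$ ranges over analytic graphs and $E$ over Borel equivalence relations on~$2^\N$.
\begin{enumerate}[label=(\alph*)]
\item Either $2^\N$ is covered by a sequence of $G$-independent Borel sets, or there is a continuous homomorphism from $\mathbb G_0$ to~$G$.
\item Either $E$ is smooth, or we have $E_0\sqsubseteq_cE$.
\item If we have $E\leq_BE_1$, then we have $E\leq_BE_0$ or $E_1\sqsubseteq_cE$.
\item If we have $E\leq_BE_3$, then we have $E\leq_BE_0$ or $E_3\sqsubseteq_cE$.
\end{enumerate}
\end{theorem}

Lower bounds for theorems about Borel sets are a delicate matter. With the usual coding, one needs $\ATR$ just to show that any Borel set or its complement has an element, as observed by Dzhafarov, Flood, Solomon and Westrick~\cite{DFSW}. One can avoid this by a restriction to completely determined codes~\cite{ADMSW}. But then the hyperarithmetical sets satisfy the statement that there is a Borel well order of the reals, by a result of Towsner, Weisshaar and Westrick~\cite{TWW}. We therefore prove reversals for Baire measurable versions of (a) and~(b), in which Borel codes do not occur at all.

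\begin{theorem}\label{thm:reversal}
The following are equivalent over $\ACA$.
\begin{enumerate}[label=(\roman*)]
\item Arithmetical transfinite recursion holds.
\item If an analytic graph $G$ on $2^\N$ admits no continuous homomorphism from~$\mathbb G_0$, then there are a dense $G_\delta$-set $W$ and a dense set $D\subseteq2^{<\N}$ such that $N_s\cap W$ is $G$-independent for all $s\in D$.
\item If an equivalence relation $E$ on $2^\N$ is analytic with analytic complement and we have $E_0\not\sqsubseteq_cE$, then there are a dense $G_\delta$-set $W$ and a sequence of open sets $O_i$ with $xEy\Leftrightarrow\forall i\,(x\in O_i\leftrightarrow y\in O_i)$ for all $x,y\in W$.
\end{enumerate}
\end{theorem}

For parts (c) and (d) of Theorem~\ref{thm:main}, we only establish the upper bound and claim no reversal.

Like Simpson in the case of Silver's theorem, we perform Gandy-Harrington forcing over a coded $\omega$-model. Whether a $\Sigma^1_1$-set has an element in the model is an arithmetical question, so that no hyperjump is required. The difficulty is that the model need not satisfy the separation and reflection theorems on which the usual proofs rely. Nor can we simply iterate separation outside of the model, since $\ATR$ lacks $\Sigma^1_1$-induction and dependent choice. We solve this by a different definition of the critical $\Sigma^1_1$-sets, in terms of maps between trees. A witness for membership will itself produce the configurations that the forcing needs, in any model that contains it. When no witness exists, an overspill argument yields a single well-founded tree from which all required Borel sets can be read off. The combinatorial parts of our proofs adapt known constructions, which are credited where they occur.

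\section{Comparisons between trees}\label{sect:trees}

In this section, we fix conventions and prove the results that provide the case distinction in each of the four dichotomies.

Let us list the facts that we take from~\cite{simpson}. The theory $\ATR$ proves $\Sigma^1_1$-choice (Theorem~V.8.3) and hence $\Delta^1_1$-comprehension. It proves that any set is contained in a countable coded $\omega$-model of $\ACA$ (Theorem~VIII.1.13). It also proves that Borel sets are analytic and that disjoint analytic sets can be separated by a Borel set (Section~V.3, in particular Theorem~V.3.9). Thus the Borel sets are the $\Delta^1_1$-definable ones. A sequence of Borel sets is a Borel subset of $\N\times2^\N$, where we identify $(n,x)$ with $0^n1x\in2^\N$. A function $f$ is Borel if the relation $f(x)(n)=m$ is. Due to $\Sigma^1_1$-choice, Borel functions have analytic graphs, and Borel relations are closed under number quantifiers and under substitution of Borel functions. The Baire category theorem is available in $\mathsf{RCA}_0$ (Theorem~II.5.8). Finally, $\ACA$ proves that no $\Sigma^1_1$-formula with parameters defines the class of well orders (Theorem~V.1.9). By considering trees of descending sequences, we get the overspill principle behind the method of pseudohierarchies: a $\Sigma^1_1$-formula that holds for all well-founded trees must hold for some tree with a path.

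All our trees contain the empty sequence. A tuple of sequences of equal length is identified with a sequence of tuples. For $\sigma\in U$ we put $U/\sigma=\{\tau\,|\,\sigma\tau\in U\}$. By $U\otimes T$ we denote the tree of pairs $(\sigma,\tau)$ in which $\sigma\in U$ and $\tau\in T$ have equal length.

\begin{definition}
For trees $T$ and $S$, we write $T\preceq S$ if there is a map $T\to S$ that preserves lengths and the initial segment relation.
\end{definition}

The relation $\preceq$ is transitive. If we have $T\preceq S$ and $T$ has a path, then so has~$S$. If $S$ has a path, then $T\preceq S$ holds for any~$T$. We have $U/\sigma\preceq U$ via the map that truncates $\sigma\tau$ to the length of~$\tau$. Also, $V\preceq U\otimes T$ is equivalent to the conjunction of $V\preceq U$ and $V\preceq T$. The following lemma expresses familiar facts about ranks.

\begin{lemma}[$\ATR$]\label{lem:ranks}
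Let $U$ be a well-founded tree.
\begin{enumerate}[label=(\alph*)]
\item The statement $U/\sigma\preceq T$ is a $\Delta^1_1$-property of $\sigma\in U$ and the tree~$T$.
\item If $U/\sigma\preceq T$ implies $U/\sigma\preceq S$ for all $\sigma\in U$, then we have $U\otimes T\preceq S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Recursion along the Kleene-Brouwer order of $U$ yields a unique set $Z\subseteq U\times T$ with
\begin{equation*}
(\sigma,\tau)\in Z\quad\Leftrightarrow\quad\text{each child $\sigma'$ of $\sigma$ admits a child $\tau'$ of $\tau$ with $(\sigma',\tau')\in Z$}.
\end{equation*}
From $(\sigma,\tau)\in Z$ we get $U/\sigma\preceq T/\tau$, by always choosing the least suitable child. The converse holds by arithmetical transfinite induction, with the given map as a parameter. Since $Z$ exists and is unique, the claim follows.

(b) The tree $V=U\otimes T$ is well-founded. Assume $V\not\preceq S$ and let $Z\subseteq V\times S$ be as in~(a). By recursion on $\tau\in S$, we choose $h(\tau)\in V$ such that $(h(\tau),\tau')\notin Z$ holds for all children $\tau'$ of~$\tau$. As the pair of roots is not in~$Z$, we can take $h(\langle\rangle)$ to be a child $\rho$ of the root. In view of $(h(\tau),\tau')\notin Z$, we can take $h(\tau')$ to be a child of~$h(\tau)$. This shows $S\preceq V/\rho$.

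Due to $V\preceq U$, we have $U\not\preceq S$. The set of $\sigma\in U$ with $U/\sigma\not\preceq S$ exists by~(a). As $U$ is well-founded, it has an element $\sigma$ such that $U/\sigma'\preceq S\preceq V/\rho$ holds for all children $\sigma'$ of~$\sigma$. Using $\Sigma^1_1$-choice, we combine the corresponding maps to get $U/\sigma\preceq V\preceq T$. This contradicts the assumption of~(b).
\end{proof}

All our case distinctions go back to the following result.

\begin{lemma}[$\ATR$]\label{lem:overspill}
For any $\Sigma^1_1$-property $\Phi$ of sequences $(T_i,S_i)_{i\in\N}$ of pairs of trees, one of the following holds.
\begin{enumerate}[label=(\arabic*)]
\item There is a well-founded tree $U$ such that each sequence with property $\Phi$ admits $i\in\N$ and $\sigma\in U$ with $U/\sigma\preceq T_i$ and $U/\sigma\not\preceq S_i$.
\item For some sequence with property $\Phi$, there is a sequence of maps that witness $T_i\preceq S_i$ for all $i\in\N$.
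\end{enumerate}
\end{lemma}
\begin{proof}
Consider the $\Sigma^1_1$-statement about $U$ which asserts that there are a sequence with property $\Phi$ and a sequence of maps that witness $U\otimes T_i\preceq S_i$ for all~$i$. If (1) fails, this statement holds for all well-founded~$U$, by Lemma~\ref{lem:ranks}(b) and $\Sigma^1_1$-choice. By overspill, it holds for a tree $U$ with a path. The latter yields $T_i\preceq U\otimes T_i$ uniformly in~$i$, so that we get~(2).
\end{proof}

We now explain how $\Sigma^1_1$-sets are handled. For a tree $T$ of pairs and $x\in\N^\N$, let $T(x)$ be the tree of all $\tau$ with $(x\res|\tau|,\tau)\in T$. The analytic set with code $T$ consists of the $x$ for which $T(x)$ has a path. Similarly, a tree $R$ of triples codes the relation that holds between $x$ and $y$ if $(x,y,w)$ lies in the set $[R]$ of paths for some~$w$.

Given a parameter~$z$, we fix a standard enumeration $T_0,T_1,\ldots$ of the trees of pairs that are $\Pi^0_1$ in~$z$. The set with code $T_e$ is denoted by $A_e$ and called a $\Sigma^1_1(z)$-set. By the normal form theorem (Lemma~V.1.4 of~\cite{simpson}), each $\Sigma^1_1$-formula $\varphi(x,m,z)$ without further set parameters admits a primitive recursive function $m\mapsto e(m)$ such that $\ACA$ proves $\varphi(x,m,z)\leftrightarrow x\in A_{e(m)}$. Finite families of points are coded by single points.

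By a \emph{model} we mean a countable coded $\omega$-model $\M\ni z$ of~$\ACA$. Any statement that is evaluated in $\M$ is arithmetical in the code of~$\M$. In particular, $\M$ satisfies full induction. So in $\M$, the $\Sigma^1_1(z)$-sets are closed under projections and under intersections and products of any finite length. For the same reason, $\ACA$ allows us to construct a sequence of indices and other finite data by recursion, provided that each step is subject to a requirement that is evaluated in~$\M$: one always takes the least code that works. We will use this without further comment. Note that a $\Sigma^1_1$-statement holds in $\M$ as soon as $\M$ contains the parameters and a witness.

\begin{proposition}[$\ATR$]\label{prop:core}
Consider a sequence of analytic relations $G_j$ on $2^\N$, with codes $R_j$ that are uniformly computable from~$z$. There are sets $K_j\subseteq2^\N$, uniformly~$\Sigma^1_1(z)$, with the following properties.
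\begin{enumerate}[label=(\alph*)]
\item In any model, each $\Sigma^1_1(z)$-set that meets $K_j$ contains points $x$ and $y$ with~$xG_jy$.
\item For any analytic set $Q$ of sequences $(j_m,x_m)_{m\in\N}$ in $\N\times2^\N$, one of the following holds:
\begin{enumerate}[label=(\arabic*)]
\item There is a double sequence of $G_j$-independent Borel sets $B_{j,i}$ such that each sequence in $Q$ admits $m$ and $i$ with $x_m\in B_{j_m,i}$.
\item Some sequence in $Q$ satisfies $x_m\in K_{j_m}$ for all $m\in\N$.
\end{enumerate}
\end{enumerate}
\end{proposition}
\begin{proof}
Let $S_{j,e}$ be the tree of tuples $(\xi,\alpha,\eta,\beta,\rho)$ with $(\xi,\alpha),(\eta,\beta)\in T_e$ and $(\xi,\eta,\rho)\in R_j$. It has a path precisely if $A_e$ is not $G_j$-independent. We stipulate
\begin{equation*}
x\in K_j\quad\Leftrightarrow\quad\text{there is a sequence of maps that witness $T_e(x)\preceq S_{j,e}$ for all $e$}.
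\end{equation*}
For $x\in A_e\cap K_j$, the $e$-th map sends a path of $T_e(x)$ to a path of~$S_{j,e}$. This argument is valid in $\ACA$, which proves~(a).

For (b), we apply Lemma~\ref{lem:overspill} to the families $(T_e(x_m),S_{j_m,e})_{m,e\in\N}$ that arise from sequences in~$Q$. The second case of the lemma yields~(2). In the first case, we have a well-founded tree $U$ and put
\begin{equation*}
B_{j,\langle e,\sigma\rangle}=\{x\in2^\N\,|\,\sigma\in U\text{ and }U/\sigma\preceq T_e(x)\text{ and }U/\sigma\not\preceq S_{j,e}\}.
\end{equation*}
These sets are uniformly Borel by Lemma~\ref{lem:ranks}(a), and they have the covering property from~(1). To see that they are independent, assume that we have $x,y\in B_{j,\langle e,\sigma\rangle}$ and $(x,y,w)\in[R_j]$. Let $h$ and $h'$ witness $U/\sigma\preceq T_e(x)$ and $U/\sigma\preceq T_e(y)$. Then
\begin{equation*}
\tau\mapsto\bigl(x\res|\tau|,\,h(\tau),\,y\res|\tau|,\,h'(\tau),\,w\res|\tau|\bigr)
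\end{equation*}
witnesses $U/\sigma\preceq S_{j,e}$, against the definition of our set.
\end{proof}

Let us point out that $K_j$ occurs among the sets $A_e$ to which its definition refers. No circularity arises, as the trees $T_e$ were fixed in advance.

We also need Borel sets that are invariant under an equivalence relation. They are usually obtained by an infinite alternation of separation and saturation (as in~\cite{HKL}). The following construction makes the trees themselves invariant, so that no iteration is needed.

\begin{definition}\label{def:chains}
Let $R$ be a code for a relation on $2^\N$ that is symmetric in the first two components. We write $x\sim y$ if there are $n\geq0$, points $x=x_0,\ldots,x_n=y$ and witnesses $w_0,\ldots,w_{n-1}$ with $(x_i,x_{i+1},w_i)\in[R]$ for $i<n$. For a tree $T$ of pairs, the tree $T^R(x)$ consists of a root and all tuples
\begin{equation*}
(\xi_0,\ldots,\xi_n,\rho_0,\ldots,\rho_{n-1},\tau)
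\end{equation*}
of sequences of a common positive length, for arbitrary $n\geq0$, such that $\xi_0$ is an initial segment of $x$ and we have $(\xi_i,\xi_{i+1},\rho_i)\in R$ and $(\xi_n,\tau)\in T$. Tuples with the same $n$ are ordered componentwise, while those with different $n$ are incomparable.
\end{definition}

It is provable in $\ACA$ that $\sim$ is an equivalence relation.

\begin{lemma}[$\ACA$]\label{lem:invariant}
The tree $T^R(x)$ has a path precisely if there is an $x'\sim x$ such that $T(x')$ has a path. For $x\sim y$ we have $T^R(x)\preceq T^R(y)$, uniformly in~$T$.
\end{lemma}
\begin{proof}
The first claim holds since $n$ is constant along a path. For the second, fix a chain from $y$ to $x$ together with its witnesses. Given a node of length $k$ in $T^R(x)$, we truncate this chain to length $k$ and put it in front of the chain from the node.
\end{proof}

Any Borel equivalence relation $E$ has a code $R$ as in Definition~\ref{def:chains}, since we can take the union of a given code and its mirror image. In this situation, $\ATR$ proves that $\sim$ coincides with~$E$. Indeed, the set $\{i\leq n\,|\,x_0Ex_i\}$ exists by $\Delta^1_1$-comprehension, so that we can use induction along a chain. We obtain the invariant separation theorem.

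\begin{corollary}[$\ATR$]\label{cor:separation}
Let $E$ be a Borel equivalence relation on~$2^\N$. If $A$ and $B$ are analytic and no element of $A$ is equivalent to an element of~$B$, there is an $E$-invariant Borel set that contains $A$ and is disjoint from~$B$.
\end{corollary}
\begin{proof}
Let $T$ be a code for~$A$. For $y\in B$, the tree $T^R(y)$ has no path. So the $\Sigma^1_1$-statement that $U\preceq T^R(y)$ holds for some $y\in B$ is false whenever $U$ has a path. By overspill, it is false for some well-founded~$U$. Now $\{x\,|\,U\preceq T^R(x)\}$ is as required, due to Lemmas~\ref{lem:ranks}(a) and~\ref{lem:invariant}.
\end{proof}

\section{The dichotomies for $\mathbb G_0$ and $E_0$}\label{sect:E0}

In this section, we prove parts (a) and (b) of Theorem~\ref{thm:main}. As in Miller's approach~\cite{miller}, the embedding of $E_0$ is built in two steps. We first obtain a homomorphism from a pair of graphs and then improve it by a category argument. The following lemma is a version of the usual fusion construction for~$\mathbb G_0$. Its assumption is evaluated in a model, while its conclusion holds in the real world.

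\begin{lemma}[$\ACA$]\label{lem:fusion}
Consider words $s_n,t_n\in2^n$, a $\Sigma^1_1(z)$-set $Y\subseteq2^\N$ and $\Sigma^1_1(z)$-relations $F$ and $H_n$ on~$2^\N$, for $n\in\N$. Assume that the following holds in a model~$\M$:
\begin{enumerate}[label=(\roman*)]
\item The set $Y$ is non-empty and $F$ is an equivalence relation with $H_n\subseteq F$.
\item If $P$ is a non-empty $\Sigma^1_1(z)$-set of families $(x_u)_{u\in2^n}$ of pairwise $F$-equivalent points from~$Y$, then there are $(x_u),(y_u)\in P$ with $x_{s_n}H_n\,y_{t_n}$.
\end{enumerate}
Then there is a continuous $\psi:2^\N\to2^\N$ with $\psi(s_n0c)\,H_n\,\psi(t_n1c)$ for all $n\in\N$ and~$c\in2^\N$.
\end{lemma}
\begin{proof}
Let $R_n$ be the code of~$H_n$. An $n$-configuration is a family $p$ of points $p(u)\in\N^\N$ that is indexed by the binary words of length at most~$n$. The words of length $n$ will index vertices, and the shorter ones will index witnesses for edges. The halves of an $(n+1)$-configuration $p$ are the $n$-configurations $u\mapsto p(ui)$ for $i<2$.

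We construct $\Sigma^1_1(z)$-sets $P_n$ of $n$-configurations such that the following holds in~$\M$: the set $P_n$ is non-empty, the vertices of each $p\in P_n$ are pairwise $F$-equivalent points of~$Y$, and $\sigma_n(u):=p(u)\res n$ does not depend on $p\in P_n$. Let $P_0$ consist of the $p$ with $p(\langle\rangle)\in Y$. In the recursion step, consider the $(n+1)$-configurations $p$ with both halves in $P_n$ and
\begin{equation*}
\bigl(p(s_n0),p(t_n1),p(\langle\rangle)\bigr)\in[R_n].
\end{equation*}
There is such a configuration in~$\M$, by~(ii) for the projection of $P_n$ to the vertices. Its vertices are pairwise equivalent by~(i). We obtain $P_{n+1}$ if we fix the first $n+1$ values of all entries according to one such configuration.

Since $\sigma_{n+1}(ui)$ extends $\sigma_n(u)$, we can put $\psi(a)=\bigcup_n\sigma_n(a\res n)$. An induction on $m$ shows that $(p(s_n0v),p(t_n1v),p(v))\in[R_n]$ holds for all $v\in2^m$ and all $p$ that lie in $P_{n+1+m}$ according to~$\M$. Given any $c\in2^\N$, we set $w=\bigcup_m\sigma_{n+1+m}(c\res m)$. Then all initial segments of $(\psi(s_n0c),\psi(t_n1c),w)$ lie in~$R_n$, as needed.
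\end{proof}

The dichotomy of Kechris, Solecki and Todorcevic is now immediate.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $z$ be a code for $G$ and apply Proposition~\ref{prop:core} to this single relation, with $Q$ the set of constant sequences. In the first case, the independent Borel sets cover~$2^\N$. In the second case, the set $K$ from the proposition has an element. Take a model that contains this element and a witness. We apply Lemma~\ref{lem:fusion} with $Y=K$ and $H_n=G$, with $F=2^\N\times2^\N$ and with $t_n=s_n$ as in Definition~\ref{def:relations}. Assumption~(ii) holds by Proposition~\ref{prop:core}(a) for the set $\{x_{s_n}\,|\,(x_u)\in P\}$.
\end{proof}

For the Glimm-Effros dichotomy, we use the fact that $\ATR$ proves the Baire property for Borel sets (see~\cite{DFSW} and Section~2 of~\cite{ADMSW}). Explicitly, each Borel set $B\subseteq2^\N$ admits an open set $O$ and a dense $G_\delta$-set $W$ with $B\cap W=O\cap W$. Via coding, this extends to sequences of Borel sets and to subsets of $2^\N\times2^\N$.

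\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $z$ compute a symmetric code $R$ for $E$ and an analytic code for its complement~$D$. We apply Lemma~\ref{lem:overspill} to the sequences that list, for some $(x,y)\in D$, all pairs $(T_e^R(x),T_e^R(y))$ and $(T_e^R(y),T_e^R(x))$ with $e\in\N$. In the first case, we get a well-founded $U$ such that any two inequivalent points are separated by one of the sets
\begin{equation*}
C_{e,\sigma}=\{x\in2^\N\,|\,U/\sigma\preceq T_e^R(x)\}.
\end{equation*}
These are uniformly Borel and $E$-invariant. So $x\mapsto\{\langle e,\sigma\rangle\,|\,x\in C_{e,\sigma}\}$ is a Borel reduction of $E$ to equality.

To treat the second case, we define $\Sigma^1_1(z)$-relations $F$ and $H$ by
\begin{align*}
xFy\quad&\Leftrightarrow\quad\text{a sequence of maps witnesses $T_e^R(x)\preceq T_e^R(y)\preceq T_e^R(x)$ for all $e$},\\
xHy\quad&\Leftrightarrow\quad xFy\text{ and }(x,y')\in D\text{ for some }y'\sim y.
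\end{align*}
Note that $H$ is disjoint from~$E$. The case assumption says that $F$ meets~$D$. We can thus take a model $\M$ in which $Y=\{x\,|\,\exists y\,(xHy)\}$ is non-empty. The following holds in~$\M$. The relation $F$ is an equivalence relation. By Lemma~\ref{lem:invariant}, it contains $\sim$ and we have
\begin{equation}\label{eq:transfer}
x\in A_e\text{ and }xFy\quad\Rightarrow\quad\text{there is an }x'\in A_e\text{ with }x'\sim y.
\end{equation}
It follows that any non-empty $A_e\subseteq Y$ contains $H$-related points. Indeed, for $x\in A_e$ and $xHy$, we find $x'\in A_e$ with $x'\sim y$, which entails $xHx'$.

For the present proof, we choose words $s_n,t_n\in2^n$ as follows. For even $n$ we have $s_n=t_n$, and these words are dense. Any pair of words is extended by $(s_n,t_n)$ for some odd~$n$. Let $H_n$ be $H$ for even $n$ and $\sim$ for odd~$n$. We have just verified assumption~(ii) of Lemma~\ref{lem:fusion} in the even case. In the odd case, take $(x_u)\in P$. Then $x_{t_n}$ lies in $\{y_{t_n}\,|\,(y_u)\in P\}$ and is $F$-equivalent to~$x_{s_n}$. So~\eqref{eq:transfer} yields a family $(y_u)\in P$ with $x_{s_n}\sim y_{t_n}$. The lemma provides a continuous function~$\psi$, and we can forget about~$\M$. For the Borel equivalence relation $E'$ with $aE'b\Leftrightarrow\psi(a)E\psi(b)$, we have
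\begin{equation}\label{eq:parity}
s_n0c\;E'\;t_n1c\quad\Leftrightarrow\quad n\text{ is odd}.
\end{equation}

Take an open set $O$ and a dense $G_\delta$-set $W$ with $E'\cap W=O\cap W$. We claim that $O$ is empty. If it contains $N_s\times N_t$, pick an even $n$ such that $s_n$ extends~$s$. By the Baire category theorem, there are $c\in2^\N$ and $b\in N_t$ with $(s_nic,b)\in W$ for both $i<2$. But then we get $s_n0c\,E'\,b\,E'\,s_n1c$, against~\eqref{eq:parity}. So $W$ is disjoint from~$E'$. In particular, the open set of pairs with $\psi(a)\neq\psi(b)$ is dense. We thus find dense open and symmetric sets $W_0\supseteq W_1\supseteq\ldots$ such that $\bigcap_kW_k$ is disjoint from $E'$ and $\psi(a)\neq\psi(b)$ holds for all $(a,b)\in W_0$.

By recursion on~$k$, we choose words $w_k^0$ and $w_k^1$ of equal positive length. For $u\in2^k$, let $\chi(u)$ be the concatenation of the words $w_i^{u(i)}$ with $i<k$. In step~$k$, we treat the pairs $u,v\in2^k$ one after the other, to find words $r^0$ and $r^1$ with
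\begin{equation*}
N_{\chi(u)r^0}\times N_{\chi(v)r^1}\subseteq W_k\quad\text{for all }u,v\in2^k.
\end{equation*}
Take an odd $n$ such that $s_n$ extends $\chi(0^k)r^0$ and $t_n$ extends $\chi(0^k)r^1$. We then determine our words by $\chi(0^k)w_k^0=s_n0$ and $\chi(0^k)w_k^1=t_n1$. In the limit we get a continuous $\chi:2^\N\to2^\N$.

If we have $a(k)\neq b(k)$, then $(\chi(a),\chi(b))$ lies in~$W_k$. So $\psi\circ\chi$ is injective, and $\chi(a)E'\chi(b)$ implies $aE_0b$. Conversely, \eqref{eq:parity} yields $\chi(0^k0c)\,E'\,\chi(0^k1c)$ for all $k$ and~$c$. For any word~$u$, we can pass from $uc$ to $0^{|u|}c$ by repeatedly changing the first one into a zero. Hence $aE_0b$ implies $\chi(a)E'\chi(b)$. This shows that $\psi\circ\chi$ witnesses $E_0\sqsubseteq_cE$.
\end{proof}

\section{The dichotomies for $E_1$ and $E_3$}\label{sect:E1E3}

In this section, we derive parts (c) and (d) of Theorem~\ref{thm:main} from Proposition~\ref{prop:core}. The two splitting constructions are modelled on~\cite{KL,HK} and on the presentation by Kanovei~\cite{kanovei-book}. The reductions to $E_0$ adapt an argument of Dougherty, Jackson and Kechris~\cite{DJK}.

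We begin with notation that is common to both proofs. Let $f$ be a Borel reduction from $E$ to $E_1$ or $E_3$, respectively. Its range $X$ is analytic. Fix a tree $C$ such that $f(x)=y$ holds precisely if $(x,y,w)\in[C]$ for some~$w$. We use $C$ as the parameter~$z$. For $p=(x,y,w)\in[C]$ we put $\hat p=y$. Given a continuous $\psi:2^\N\to[C]$, we write $\hat\psi(a)$ for the second component of~$\psi(a)$. If $\hat\psi$ is an injective reduction of $E_1$ or $E_3$ to itself, then the first component of $\psi$ witnesses $E_1\sqsubseteq_cE$ or $E_3\sqsubseteq_cE$.

To get $E\leq_BE_0$, it suffices to give a Borel function $\vartheta$ with values in $\N^\N$ such that $x,y\in X$ are equivalent precisely if $\vartheta(x)$ and $\vartheta(y)$ agree eventually. Indeed, two sequences agree eventually if and only if the characteristic functions of their graphs are $E_0$-equivalent.

For a position $l=\langle j,m\rangle$, we put $\col(l)=j$. Note that $l<\langle j,0\rangle$ entails $\col(l)<j$. The shift of columns is given by $(\sh(x))_k=(x)_{k+1}$.

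\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $xGy$ express that $x$ and $y$ differ in column zero and in no other column. We apply Proposition~\ref{prop:core} to this single relation, which yields a set~$K$. Let $Q$ consist of the sequences $(\sh^{n_m}(x))_{m\in\N}$ with $x\in X$ and $n_0<n_1<\ldots$.

In the first case, we have $G$-independent Borel sets~$B_i$. Put $\lambda(y)=i+1$ for the least $i$ with $y\in B_i$, and $\lambda(y)=0$ if there is no such~$i$. For $x\in X$, the set of $n$ with $\lambda(\sh^n(x))=0$ must be finite, as its enumeration would otherwise yield a sequence in $Q$ that avoids all~$B_i$. Given a finite sequence $s$ of positive numbers, we say that $y$ follows $s$ if we have $\lambda(\sh^k(y))=s(k)$ for all $k<|s|$. In this case, $y$ is determined by $s$ and $\sh^{|s|}(y)$. For if $k<|s|$ was the last column in which two candidates differ, their $k$-th shifts would be $G$-related elements of~$B_{s(k)-1}$. Hence the two analytic sets
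\begin{equation*}
\{(s,m,\sh^{|s|}(y))\,|\,y\text{ follows }s\text{ and }y(m)=i\}\qquad(i<2)
\end{equation*}
are disjoint. By separating them, we get uniformly Borel functions $g_s:2^\N\to2^\N$ such that $g_s(\sh^{|s|}(y))=y$ holds whenever $y$ follows~$s$.

Let $b_n(x)$ be the maximum of $n$ and the numbers $\lambda(\sh^k(x))$ for $k<n$. We define $\vartheta(x)(n)$ as a code for the number $\lambda(\sh^n(x))$ together with the finite table
\begin{equation*}
s\mapsto g_s(\sh^n(x))\res n\qquad\text{for }s\in\{1,\ldots,b_n(x)\}^{\leq n}.
\end{equation*}
If we have $xE_1y$, then $\sh^n(x)=\sh^n(y)$ and $b_n(x)=b_n(y)$ hold for large~$n$, so that $\vartheta(x)$ and $\vartheta(y)$ agree eventually. Conversely, assume that they agree from $N$ on, for $x,y\in X$. Increasing~$N$, we may assume $\lambda(\sh^k(x))>0$ for all $k\geq N$. Given $n\geq N$, both $\sh^N(x)$ and $\sh^N(y)$ follow the sequence $s=(\lambda(\sh^k(x)))_{N\leq k<n}$, which occurs in the common table. We get
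\begin{equation*}
\sh^N(x)\res n=g_s(\sh^n(x))\res n=g_s(\sh^n(y))\res n=\sh^N(y)\res n.
\end{equation*}
As $n$ was arbitrary, this yields $xE_1y$. So we have $E\leq_BE_0$.

In the second case, let $Y$ be the $\Sigma^1_1(z)$-set of all $p\in[C]$ for which there are $n_0<n_1<\ldots$ and a sequence of witnesses for the statements $\sh^{n_m}(\hat p)\in K$. By the case assumption and $\Sigma^1_1$-choice, there is a model $\M$ in which $Y$ is non-empty. We write $p\equiv_nq$ if $\hat p$ and $\hat q$ agree in all columns $k\geq n$.

We construct an increasing sequence of numbers $\nu_j$ as well as $\Sigma^1_1(z)$-sets $Y_u$ and nodes $\sigma_u\in C$ for $u\in2^{<\N}$. At stage~$l$, we have the numbers $\nu_j$ with $\langle j,0\rangle<l$ and the objects with index $u\in2^l$. For $u,v\in2^l$ we put
\begin{equation*}
d(u,v)=\max\{\nu_{\col(i)}\,|\,i<l\text{ and }u(i)\neq v(i)\},
\end{equation*}
with $d(u,u)=-1$. Let $P_l$ be the set of families $(p_u)_{u\in2^l}$ such that $p_u\in Y_u$ and $p_u\equiv_{d(u,v)+1}p_v$ hold for all $u$ and~$v$. We ensure that the following holds in~$\M$:
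\begin{enumerate}[label=(\roman*)]
\item The set $P_l$ is non-empty.
\item All elements of $Y_u$ extend $\sigma_u$, which has length at least~$|u|$. We have $Y_{ui}\subseteq Y_u\subseteq Y$, and $\sigma_{ui}$ extends~$\sigma_u$.
\item For distinct $u,v\in2^l$, the second components of $\sigma_u$ and $\sigma_v$ differ at some position in column $d(u,v)$.
\item If we have $\langle j,0\rangle<l$ and $u\in2^l$ begins with $\langle j,0\rangle$ zeros, then $\sh^{\nu_j}(\hat p)\in K$ holds for all $p\in Y_u$.
\end{enumerate}
We start with $Y_{\langle\rangle}=Y$ and the root of~$C$. For the step from $l$ to $l+1$, we argue in $\M$ and put $j=\col(l)$. If we have $l=\langle j,0\rangle$, we pick a family in $P_l$ and a number $\nu_j$ above the previous ones such that its entry $p$ with index $0^l$ satisfies $\sh^{\nu_j}(\hat p)\in K$. We then shrink $Y_{0^l}$ to the points with this property. In any case, the conclusion of (iv) is now available for our~$j$. Let us abbreviate $n=\nu_j$.

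The relation $d(u,v)<n$ says that $u$ and $v$ agree at all positions $i$ with $\col(i)\geq j$. It partitions $2^l$ into blocks, which we enumerate. Each block has an element that begins with $\langle j,0\rangle$ zeros. For a family in~$P_l$, entries from the same block are related by~$\equiv_n$. Say that families $(p_u),(q_u)\in P_l$ form a $t$-split pair if $p_u\equiv_{n+1}q_u$ holds for all~$u$, while $\hat p_u$ and $\hat q_u$ differ in column $n$ for all $u$ in the first $t$ blocks. We show by induction that there is a $t$-split pair for each $t$ up to the number of blocks. For $t=0$ we can use the same family twice.

In the induction step, let $u$ be an element of the next block that begins with $\langle j,0\rangle$ zeros. The points $\sh^n(\hat p_u)$ that arise from $t$-split pairs form a non-empty $\Sigma^1_1(z)$-subset of~$K$. By Proposition~\ref{prop:core}(a), there are $t$-split pairs $(p_v),(q_v)$ and $(p'_v),(q'_v)$ such that we have $p_u\equiv_{n+1}p'_u$ while $\hat p_u$ and $\hat p'_u$ differ in column~$n$. The same then holds for all $v$ in the block of~$u$. For these $v$ we replace $q_v$ by~$p'_v$. The resulting family still lies in~$P_l$. Indeed, the conditions within the block are inherited from~$(p'_v)$. For $v$ in the block and $v'$ outside of it, we have $d(v,v')\geq n$ and
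\begin{equation*}
p'_v\equiv_{n+1}p_v\equiv_{n+1}q_v\equiv_{d(v,v')+1}q_{v'}.
\end{equation*}
Together with $(p_v)$, the new family forms a $(t+1)$-split pair.

Now take a pair that is split on all blocks, and put $r_{u0}=p_u$ and $r_{u1}=q_u$. We have $d(ui,vi)=d(u,v)$ and $d(u0,v1)=\max\{d(u,v),n\}$. In view of $p_u\equiv_{d(u,v)+1}p_v\equiv_{n+1}q_v$, the family $r$ satisfies the equivalences that are required for~$P_{l+1}$. Furthermore, $\hat r_{u0}$ and $\hat r_{v1}$ differ in column $d(u0,v1)$. For $d(u,v)\geq n$ this follows from~(iii). Otherwise, column $n$ of $\hat p_u$ coincides with that of $\hat p_v$ and hence differs from that of~$\hat q_v$. So (i) to~(iv) are preserved if we let $\sigma_{ui}$ be a sufficiently long initial segment of $r_{ui}$ and let $Y_{ui}$ consist of the elements of $Y_u$ that extend it.

Back in the real world, we define $\psi:2^\N\to[C]$ by $\psi(a)=\bigcup_l\sigma_{a\res l}$. If $a$ and $b$ agree in all columns above~$j$, we always have $d(a\res l,b\res l)\leq\nu_j$. By (i) and~(ii), it follows that $\hat\psi(a)$ and $\hat\psi(b)$ agree in all columns above~$\nu_j$. If $a$ and $b$ differ in infinitely many columns, the numbers $d(a\res l,b\res l)$ are unbounded. By~(iii), it follows that $\hat\psi(a)$ and $\hat\psi(b)$ differ in infinitely many columns. Condition~(iii) also makes $\hat\psi$ injective, so that we get $E_1\sqsubseteq_cE$.
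\end{proof}

For the last dichotomy, we use a whole sequence of relations as well as the invariant separation theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
We write $x\approx_ny$ if we have $xE_3y$ and $(x)_k=(y)_k$ for all $k<n$. Let $xG_{n,k}y$ express that we have $x\approx_ny$ and $(x)_k\neq(y)_k$. Proposition~\ref{prop:core} yields corresponding sets~$K_{n,k}$. Let $Q$ consist of the sequences $((n,k_n),x)_{n\in\N}$ with $x\in X$ and arbitrary~$k_n$.

In the first case, we have $G_{n,k}$-independent Borel sets $B_{n,k,i}$ such that
\begin{equation}\label{eq:cover}
\text{each $x\in X$ admits an $n$ with $x\in\textstyle\bigcup_iB_{n,k,i}$ for all $k$}.
\end{equation}
Otherwise, we could let $k_n$ be the least counterexample for each~$n$, to get a sequence in $Q$ that is not covered. Now $\approx_n$-equivalent points of $B_{n,k,i}$ have the same $k$-th column. For each~$m$, we can thus separate the points of $B_{n,k,i}$ with $(x)_k(m)=1$ from those with $(x)_k(m)=0$ by a Borel set that is $\approx_n$-invariant. A single application of Corollary~\ref{cor:separation} achieves this for all $n,k,i,m$ at once, if we use the disjoint union of the relations on $\N^4\times2^\N$. We get uniformly Borel and $\approx_n$-invariant functions $g_{n,k,i}:2^\N\to2^\N$ with $g_{n,k,i}(x)=(x)_k$ for $x\in B_{n,k,i}$.

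Let $+$ denote pointwise addition modulo two. We list the functions $x\mapsto g_{n,k,i}(x+\gamma)$, for $i\in\N$ and $\gamma\in2^\N$ with finite support, as $h_{n,k,0},h_{n,k,1},\ldots$. These are still $\approx_n$-invariant. Say that $x$ is $n$-good if each $k$ admits an $m$ with $h_{n,k,m}(x)\,E_0\,(x)_k$. This Borel property is $E_3$-invariant, since $xE_3y$ entails $x\approx_ny+\gamma$ for some $\gamma$ with finite support. For $n$-good~$x$, let $r_n(x)$ be the point with $k$-th column $h_{n,k,m}(x)$, where $m$ is minimal as above. We then have $r_n(x)\,E_3\,x$, and $x\approx_ny$ entails $r_n(x)=r_n(y)$.

By~\eqref{eq:cover}, each $x\in X$ is $n$-good for a least number $n=n(x)$. Let $x^\tau$ be the result of overwriting the first $|\tau|$ values of $x$ by the word~$\tau$. We define $\vartheta(x)(l)$ as a code for the following data: the number $n=n(x)$, the value $x(l)$ in case $\col(l)<n$, and the table
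\begin{equation*}
\tau\mapsto r_n(x^\tau)\res l\qquad\text{for }\tau\in2^l.
\end{equation*}
Assume that $x,y\in X$ are $E_3$-equivalent. Then they have the same~$n$. For large~$l$, their first $n$ columns agree at all positions from $l$ on. This gives $x^\tau\approx_ny^\tau$ for $\tau\in2^l$ and hence $\vartheta(x)(l)=\vartheta(y)(l)$. Conversely, assume that $\vartheta(x)$ and $\vartheta(y)$ agree from $N$ on. Then $x$ and $y$ have the same~$n$, and their first $n$ columns agree at all positions from $N$ on. For $y'=y^{x\res N}$ and any $l\geq N$, we thus have $y^{x\res l}\approx_ny'$. The entry for $\tau=x\res l$ in the common table yields
\begin{equation*}
r_n(x)\res l=r_n(y^{x\res l})\res l=r_n(y')\res l.
\end{equation*}
So we get $r_n(x)=r_n(y')$ and hence $x\,E_3\,y'\,E_3\,y$. This shows $E\leq_BE_0$.

In the second case, let $Y$ be the $\Sigma^1_1(z)$-set of all $p\in[C]$ for which there are a sequence $(k_n)$ and a sequence of witnesses for the statements $\hat p\in K_{n,k_n}$. Take a model $\M$ in which $Y$ is non-empty. We construct numbers $\kappa_j$ and $L_0<L_1<\ldots$ as well as $\Sigma^1_1(z)$-sets $P_l\subseteq P'_l$. In~$\M$, these sets will be non-empty and consist of families $(p_u)_{u\in2^l}$ in $Y$ such that the points $\hat p_u$ are pairwise $E_3$-equivalent. We start with $P'_0=Y$.

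Given $P'_l$, we argue in~$\M$. Put $j=\col(l)$ and pick a family $(q_u)\in P'_l$. If we have $l=\langle j,0\rangle$, choose $\kappa_j$ with $\hat q_{0^l}\in K_{j,\kappa_j}$. For a number $L_l$ that we are about to specify, let $P_l$ consist of the families $(p_u)\in P'_l$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item Each $p_u$ extends $\sigma_u:=q_u\res L_l$.
\item In the columns $k\leq\max\{l,\kappa_j\}$, the points $\hat p_u$ agree with each other at all positions from $L_l$ on.
\item We have $\hat p_{0^l}\in K_{j,\kappa_j}$.
\end{enumerate}
Then let $P'_{l+1}$ consist of the families such that both halves $(p_{u0})_u$ and $(p_{u1})_u$ lie in $P_l$ and we have $\hat p_{0^l0}\,G_{j,\kappa_j}\,\hat p_{0^l1}$.

We take $L_l$ so large that $(q_u)$ satisfies~(ii). For $l>0$ we also demand that $L_l$ exceeds $L_{l-1}$ and some position in column $\kappa_{\col(l-1)}$ at which $\hat q_{0^{l-1}0}$ and $\hat q_{0^{l-1}1}$ differ. Such a position exists by the definition of~$P'_l$. The family $(q_u)$ satisfies (iii) as well. For $l=\langle j,0\rangle$ this was arranged, and for larger $l$ it follows when we pass to halves until we reach~$P_{\langle j,0\rangle}$. So $P_l$ is non-empty. By (iii) and Proposition~\ref{prop:core}(a), the same holds for~$P'_{l+1}$.

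In the real world, we again put $\psi(a)=\bigcup_l\sigma_{a\res l}$. Let $I_{l,k}$ be the set of positions in column $k$ that lie in the interval $[L_l,L_{l+1})$. Consider $j=\col(l)$ and $k\leq\max\{l,\kappa_j\}$, and let $(q_u)$ be the family that was picked at stage $l+1$. By (ii) for its halves, $\hat q_{ui}$ and $\hat q_{0^li}$ agree on $I_{l,k}$ for any $u\in2^l$. Hence $\hat\psi(a)$ and $\hat\psi(b)$ differ on $I_{l,k}$ precisely if we have $a(l)\neq b(l)$ and the points $\hat q_{0^l0}$ and $\hat q_{0^l1}$ differ on~$I_{l,k}$. The last condition fails for $k<j$, as these points are $\approx_j$-equivalent. It holds for $k=\kappa_j$, since they agree below $L_l$ by~(i) and differ in this column below~$L_{l+1}$.

It follows that $\hat\psi$ is injective. If $a$ and $b$ differ infinitely often in column~$j$, then $\hat\psi(a)$ and $\hat\psi(b)$ differ infinitely often in column~$\kappa_j$. Finally, assume $aE_3b$ and fix~$k$. For $l\geq k$, a difference on $I_{l,k}$ requires $a(l)\neq b(l)$ and $\col(l)\leq k$, which holds for finitely many $l$ only. So we get $\hat\psi(a)\,E_3\,\hat\psi(b)$, which completes the proof of $E_3\sqsubseteq_cE$.
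\end{proof}

\section{The Baire measurable dichotomies}\label{sect:reversal}

In this section, we establish the reversals. We use the fact that arithmetical transfinite recursion is equivalent, over $\mathsf{RCA}_0$, to the following principle (Theorem~V.5.2 of~\cite{simpson}): for any sequence of trees $V_n\subseteq\N^{<\N}$ with at most one path each, the set of $n$ such that $V_n$ has a path exists. The idea is to hide the paths in translations of Cantor space, which can be detected on any dense $G_\delta$-set.

\begin{proof}[Proof of Theorem~\ref{thm:reversal}]
Assume~(i). In the situation of~(ii), Theorem~\ref{thm:main}(a) yields a cover by independent Borel sets~$B_i$. Take open sets $O_i$ and a dense $G_\delta$-set $W$ with $B_i\cap W=O_i\cap W$ for all~$i$. As the $O_i$ cover~$W$, the words $s$ with $N_s\subseteq O_i$ for some $i$ form a dense set, which is as required. In the situation of~(iii), the relation $E$ is Borel and hence smooth by Theorem~\ref{thm:main}(b). It suffices to apply the Baire property to the sets $\{x\,|\,f(x)(i)=1\}$, for a reduction $f$ to equality.

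For the converse implications, we work in $\ACA$ and consider trees $V_n$ with at most one path each. Given $g\in\N^\N$, we put $g^*=0^{g(0)}10^{g(1)}1\ldots\in2^\N$.

First assume~(ii). Let $G$ connect $0^{\langle n,m\rangle}1x$ and $0^{\langle n,m\rangle}1y$ if we have $x+y=0^{g(m)}1g^*$ for a path $g$ of~$V_n$. This graph is arithmetical, since $g$ can be read off from $x+y$. Each vertex has at most one neighbour. There is no continuous homomorphism from $\mathbb G_0$ to~$G$. Indeed, an induction on $k$ shows that the points $uc$ with $u\in2^k$ are connected in~$\mathbb G_0$, for each~$c$. So a continuous homomorphism would take at most two values on a dense set and hence everywhere. It would thus be constant on some~$N_s$, even though the latter contains an edge.

We thus obtain $W$ and $D$ as in~(ii). For each $n$ and $m$, take the first word $s$ with $0^{\langle n,m\rangle}1s\in D$, and put $b(n,m)=|s|$. Any path $g$ of $V_n$ satisfies $g(m)<b(n,m)$. Otherwise, addition of $h=0^{g(m)}1g^*$ would map $N_s$ onto itself. By the Baire category theorem, we would find an $x\in N_s$ such that both $0^{\langle n,m\rangle}1x$ and $0^{\langle n,m\rangle}1(x+h)$ lie in~$W$, against independence. By K\H{o}nig's lemma, it follows that $V_n$ has a path precisely if it has arbitrarily long nodes that are bounded by $b(n,\cdot)$. As this condition is arithmetical, we obtain~(i).

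Now assume~(iii). Let $Z_n\subseteq2^\N$ consist of the zero sequence and of $g^*$ for the path $g$ of~$V_n$, if there is one. We declare that $0^n1x$ and $0^n1y$ are $E$-equivalent if we have $x+y\in Z_n$, while the zero sequence forms a class of its own. This yields an arithmetical equivalence relation with classes of size at most two, so that we have $E_0\not\sqsubseteq_cE$. Take $W$ and $O_i$ as in~(iii), and let $W^n$ and $O^n_i$ be their preimages under $x\mapsto0^n1x$. We write $\widetilde O^n_i$ for the union of the basic open sets that are disjoint from~$O^n_i$. Let us show
\begin{equation}\label{eq:translations}
h\in Z_n\quad\Leftrightarrow\quad(O^n_i+h)\cap\widetilde O^n_i=\emptyset\text{ for all }i\in\N.
\end{equation}
If the right side fails, the Baire category theorem yields an $x$ with $x\in O^n_i\cap W^n$ and $x+h\in\widetilde O^n_i\cap W^n$ for some~$i$. The corresponding points are inequivalent, which means $h\notin Z_n$. If the right side holds, choose $x$ such that both $x$ and $x+h$ lie in $W^n$ and in all the dense open sets $O^n_i\cup\widetilde O^n_i$. Then $x\in O^n_i$ is equivalent to $x+h\in O^n_i$ for all~$i$, so that we get $h\in Z_n$.

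The right side of~\eqref{eq:translations} is a closed condition on~$h$. By arithmetical comprehension, we thus obtain a sequence of binary trees with sets of paths~$Z_n$. Now $V_n$ has a path precisely if $Z_n$ has a non-zero element. By K\H{o}nig's lemma, this holds if and only if the $n$-th binary tree has a node that contains a one and has extensions of all greater lengths. Again the condition is arithmetical, and (i) follows.
\end{proof}

\end{document}
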